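# Exactness of the Heisenberg functor for rational Cherednik algebras via two Koszul complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov and Losev defined a Heisenberg functor between derived categories of modules over spherical rational Cherednik algebras, using parabolic induction with a cuspidal D-module. They proved that it is t-exact. We give a short proof of a stronger statement: the induction functor itself is t-exact, for every equivariant D-module and every parameter. The proof uses Koszul and de Rham complexes, Kashiwara's equivalence, and a computation with eigenvalues.

## 1. Introduction

### 1.1. The functors

Let $\mathbb K$ be a field of characteristic $0$ and let $\lambda\in\mathbb K$. All D-modules are quasi-coherent. If a matrix group $H$ acts on a smooth variety $Z$, write $\xi_Z$ for the vector field by which $\xi\in\operatorname{Lie}H$ acts on functions. An *$(H,\lambda)$-module on $Z$* is a $D_Z$-module with a compatible algebraic $H$-action whose differential is $\xi\mapsto \xi_Z+\lambda\operatorname{tr}\xi$.

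Let $V=V_1\oplus V_2$ with $V_1=\mathbb K^n$ and $V_2=\mathbb K^m$. Put $G=GL(V)$ and $L=GL_n\times GL_m$, and let $P$ be the stabilizer of $V_2$. Then
$$\mathfrak g=\mathfrak u^-\oplus\mathfrak l\oplus\mathfrak u^+,\qquad \mathfrak p=\mathfrak l\oplus\mathfrak u^+,$$
where $\mathfrak u^+=\operatorname{Hom}(V_1,V_2)$ and $\mathfrak u^-=\operatorname{Hom}(V_2,V_1)$ are abelian of dimension $r=nm$.

Set $R_n=\mathfrak{gl}_n\times\mathbb K^n$ and $R=R_{n+m}=\mathfrak g\times V$. Consider the projection and the action map
$$\varpi:\mathfrak p\times V\to\mathfrak l\times V_1=R_n\times\mathfrak{gl}_m,\qquad \iota:G\times^P(\mathfrak p\times V)\to R.$$
Let $N$ be an $(L,\lambda)$-module on $\mathfrak l\times V_1$. Its ordinary pullback $\varpi^*N$ is a $(P,\lambda)$-module. It is therefore the restriction, to the fibre over $eP$, of a unique $(G,\lambda)$-module $\widetilde N$ on $G\times^P(\mathfrak p\times V)$. Define
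$$\operatorname{Ind}N=\iota_+\widetilde N,$$
where $\iota_+$ is the derived direct image of D-modules. The same pull-push defines a functor between bounded equivariant derived categories. This is the functor $\operatorname{Ind}_{n,m}^{n+m}$ of [BL, §4.3].

The spherical rational Cherednik algebra is the Hamiltonian reduction [GG]
$$A_n=Q_n^{GL_n},\qquad Q_n=D(R_n)\big/D(R_n)\{\xi_{R_n}+\lambda\operatorname{tr}\xi:\xi\in\mathfrak{gl}_n\}.$$
Let $\mathfrak z$ be the centre of $\mathfrak{gl}_m$, and put $\bar A_n=A_n\otimes D(\mathfrak z)$. Taking $GL_n$-invariants is an exact functor $\pi$ from $(GL_n,\lambda)$-modules on $R_n\times\mathfrak z$ to $\bar A_n$-modules. Since $GL_n$ is reductive, its left adjoint $Q_n\otimes_{A_n}-$ is also a right inverse. Thus $\pi$ is a Serre quotient functor.

Let $M'$ be a $(GL_m,\lambda)$-module on $\mathfrak{sl}_m$. For positive rational $\lambda$, the *Heisenberg functor*
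$$\mathfrak H_{M'}:D^b(\bar A_n\text{-mod})\to D^b(A_{n+m}\text{-mod})$$
is obtained from induction by passing to the quotient categories [BL, §4.5]. Its defining property is
$$\mathfrak H_{M'}(\pi M)\cong\big(\operatorname{Ind}(M\boxtimes M')\big)^G. \tag{1}$$

The case studied in [BL] is $\lambda=a/b$ with $a,b$ positive and coprime, $m=b$, and $M'=M'_\lambda$. Here $M'_\lambda$ is the irreducible $(GL_b,\lambda)$-module supported on the nilpotent cone. Our sign for $\lambda$ is chosen so that a scalar $z\in GL_b$ acts on $M'_\lambda$ by $z^a$, as in [BL, §5.1].

### 1.2. Results

**Theorem A.** *For all $n$, $m$ and $\lambda\in\mathbb K$, the functor $\operatorname{Ind}$ is t-exact.*

**Theorem B.** *The functor $\mathfrak H_{M'}$ is t-exact for every $M'$. In particular, $\mathfrak H_{M'_\lambda}$ is t-exact.*

The last assertion is [BL, Theorem 1.1 = Theorem 5.1], the first main theorem of that paper. The later results there, on category $\mathcal O$ and on reduction modulo $p$, build on it and are not reproved here.

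Theorems A and B are proved in §§2–4. Section 5 is not needed for exactness. It gives a direct proof that a functor satisfying (1) exists, and it recovers the projectivity of the bimodule representing $\mathfrak H_{M'_\lambda}$. We use no result of [BL].

### 1.3. Previous work, and what is new

The only earlier proof of the exactness of $\mathfrak H_{M'_\lambda}$ that I know is the original one [BL, §5]. It has three stages.

1. The cohomology bimodules of $\mathfrak H_{M'_\lambda}(\bar A_n)$ are shown to be Harish-Chandra. This uses the Hodge filtration on $M'_\lambda$, the Cohen–Macaulay property of its associated graded, and the irreducibility of the nilpotent commuting variety.
2. Étale lifts and completions of these bimodules are computed.
3. Vanishing and projectivity are deduced from the classification of two-sided ideals in the Cherednik algebra and the finiteness of its global dimension.

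The construction of the functor in [BL] also uses the localization theorems of McGerty and Nevins. The recent paper [BLM] develops the Hodge-theoretic side of the subject, with a different goal.

Without the factor $V$, exactness of parabolic induction is due to Lusztig for character sheaves and to Gunningham [Gu] for all equivariant D-modules on a reductive Lie algebra. Bezrukavnikov and Yom Din [BY] gave another proof, which also covers groups. Ginzburg [Gi] gave a further proof for Borel subgroups. We do not use these theorems either.

What is new is Theorem A, the extension of Theorem B to arbitrary $M'$, and the proof, which needs none of the ingredients in stages 1–3. In particular, cuspidality plays no role in exactness.

The plan is as follows. Induction is computed by a double complex in the square $0\le p,q\le r$. Its rows and columns come from Koszul complexes for $\mathfrak u^-$ and $\mathfrak u^+$. The unwanted cohomology of these Koszul complexes is controlled by modules over a Weyl algebra. These modules vanish because their characteristic varieties cannot contain a conormal bundle.

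Several tools have known precedents. Characteristic varieties are used to prove exactness in [Gu] and [Gi]. Lemma 3 is a form of the standard formula for derived Zuckerman functors; compare [MP]. Two opposite vanishing statements are also used to force concentration in one degree in semi-infinite cohomology [FGZ]. The operators $X_c,Y_c$ in §5 come from [CEE, §9].

## 2. A lemma on characteristic varieties

In this section $\mathbb K$ is algebraically closed. Let $D=D(\mathfrak l)$, filtered by order, and identify $T^*\mathfrak l$ with $\mathfrak l\times\mathfrak l$ by the trace form. Call a pair $(X,Y)\in T^*\mathfrak l$ *separated* if no nonzero element of $\mathfrak u^+$ or $\mathfrak u^-$ commutes with both $X$ and $Y$.

**Lemma 1.** *The characteristic variety of every nonzero finitely generated left or right $D$-module contains a separated pair.*

*Proof.* Let $S$ be a nonempty smooth irreducible open subset of the support of the module. By Kashiwara's equivalence, near $S$ the module is the direct image of a coherent $D_S$-module with support $S$. Its characteristic variety therefore contains the conormal bundle of $S$ [HTT, Theorem 1.6.1 and Lemma 2.3.5]. We find a separated pair in this bundle.

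Write points of $S$ as $x=(x_1,x_2)\in\mathfrak{gl}_n\times\mathfrak{gl}_m$. Over a finite extension of the function field of $S$, we can factor
$$\det(\tau-x_1)=\prod_j(\tau-c_j)^{n_j},\qquad \det(\tau-x_2)=\prod_j(\tau-c_j)^{m_j},$$
with the $c_j$ distinct, $n_j,m_j\ge0$, and $n_j+m_j>0$. So on some nonempty variety étale over $S$, the $c_j$ are regular functions with pairwise distinct values. Fix a point of that variety. Let $X=(X_1,X_2)\in S$ be its image, and let $\gamma_j$ be the value of $c_j$ there.

Let $\psi$ be a polynomial with antiderivative $\Psi$. Differentiating $\operatorname{tr}\Psi(x_1)=\sum n_j\Psi(c_j)$, and the analogous identity for $x_2$, gives the following equalities of linear forms on $T_XS$:
$$\operatorname{tr}\big(\psi(X_1)\,dx_1\big)=\sum_j n_j\psi(\gamma_j)\,dc_j,\qquad \operatorname{tr}\big(\psi(X_2)\,dx_2\big)=\sum_j m_j\psi(\gamma_j)\,dc_j.$$
Choose polynomials with $\psi_1(\gamma_j)=m_j$ and $\psi_2(\gamma_j)=-n_j$ for all $j$. Put $Y=(\psi_1(X_1),\psi_2(X_2))$. On $T_XS$ we then have
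$$\operatorname{tr}(Y\,dx)=\sum_j(n_jm_j-m_jn_j)\,dc_j=0,$$
so $Y$ is conormal to $S$ at $X$.

The matrices $X$ and $Y$ commute. Their joint eigenvalues on $V_1$ are among the pairs $(\gamma_j,m_j)$. Those on $V_2$ are among the pairs $(\gamma_j,-n_j)$. These two sets are disjoint because $n_j+m_j\ne0$. Hence no nonzero linear map between $V_1$ and $V_2$, in either direction, commutes with both $X$ and $Y$. ∎

## 3. Two Koszul complexes

Choose bases $e_1,\dots,e_r$ of $\mathfrak u^+$ and $f_1,\dots,f_r$ of $\mathfrak u^-$ with $\operatorname{tr}(e_if_j)=\delta_{ij}$. Write a point of $\mathfrak g$ as
$$x=x_0+\sum_i s_ie_i+\sum_j z_jf_j,\qquad x_0\in\mathfrak l.$$
Let $N$ be any left $D$-module; no equivariance is assumed. Pulling it back to $\mathfrak p$ and pushing forward to $\mathfrak g$ gives the $D(\mathfrak g)$-module
$$N[s,t]=N\otimes\mathbb K[s_1,\dots,s_r,t_1,\dots,t_r].$$
Here $\partial_{z_j}$ acts as multiplication by $t_j$, and $z_j$ acts as $-\partial_{t_j}$.

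An element $\xi\in\mathfrak g$ acts on $N[s,t]$ by the vector field $\xi_{\mathfrak g}$, whose value at $x$ is $[x,\xi]$. Let $\alpha_{ij}\in D$ be the function $\operatorname{tr}(x_0[e_i,f_j])$. Let $\beta_{ij}\in D$ be the derivative in the direction $[e_i,f_j]\in\mathfrak l$. Since
$$[x,e_i]=\sum_j\big(\alpha_{ij}e_j-z_j[e_i,f_j]\big),\qquad [x,f_j]=\sum_i\big(s_i[e_i,f_j]-\alpha_{ij}f_i\big),$$
the elements $e_i$ and $f_j$ act by
$$E_i^+=\sum_j\big(\alpha_{ij}\partial_{s_j}+\beta_{ij}\partial_{t_j}\big),\qquad E_j^-=\sum_i\big(\beta_{ij}s_i-\alpha_{ij}t_i\big). \tag{2}$$
The Lie algebras $\mathfrak u^\pm$ are abelian. So $H^\bullet(\mathfrak u^\pm,N[s,t])$ is the cohomology of the Koszul complex
$$\operatorname{Kos}^\pm(N)=N[s,t]\otimes\Lambda(\theta_1,\dots,\theta_r),\qquad d=\sum_i E_i^\pm\theta_i,$$
which lies in degrees $0,\dots,r$.

**Proposition 2.** *For every $D$-module $N$,*
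$$H^k(\mathfrak u^+,N[s,t])=0\quad(k\neq0),\qquad H^k(\mathfrak u^-,N[s,t])=0\quad(k\ne r).$$

For example, when $n=m=1$, the first nontrivial piece of $\operatorname{Kos}^+(N)$ is the map $(\alpha,\beta):N^2\to N$. It is surjective because $\beta\alpha-\alpha\beta=2$. Lemma 1 replaces this identity in general.

*Proof.* We may extend scalars and assume that $\mathbb K$ is algebraically closed. We have
$$\operatorname{Kos}^\pm(N)=\operatorname{Kos}^\pm(D)\otimes_DN.$$
The differential of $\operatorname{Kos}^\pm(D)$ preserves $\deg_{s,t}\pm\deg_\theta$. This decomposes $\operatorname{Kos}^\pm(D)$ into a direct sum of complexes $C^\pm$ of free right $D$-modules of finite rank. It suffices to show that each $C^+$ is homotopy equivalent to a module in degree $0$, and each $C^-$ to a module in degree $r$. Indeed, $-\otimes_DN$ preserves homotopy equivalences.

*The symbol complexes.* Filter $C^\pm$ using the order filtration on $D$. Give each $s_i$ weight $0$ and each $t_i$ weight $1$. Give each $\theta_i$ weight $0$ in $C^+$ and weight $-1$ in $C^-$. By (2), the differentials preserve these filtrations, and $\operatorname{gr}C^\pm$ is a complex of vector bundles on $T^*\mathfrak l$.

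Its fibre at $(X,Y)$ is a direct summand of the Koszul complex of the following operators on $\mathbb K[s,t]$:
$$\bar E_i^+=\sum_j\Big(\operatorname{tr}([X,e_i]f_j)\,\partial_{s_j}+\operatorname{tr}([Y,e_i]f_j)\,\partial_{t_j}\Big),$$
$$\bar E_j^-=\sum_i\Big(\operatorname{tr}([X,f_j]e_i)\,t_i-\operatorname{tr}([Y,f_j]e_i)\,s_i\Big).$$
Suppose that $(X,Y)$ is separated. Then the $\bar E_i^+$ are $r$ linearly independent constant vector fields. By the polynomial Poincaré lemma, their Koszul complex is exact in degrees $>0$. Likewise the $\bar E_j^-$ are $r$ linearly independent linear forms. They form a regular sequence, so their Koszul complex is exact in degrees $<r$.

*The complex $C^+$.* Let $k>0$. If a complex of vector bundles is exact in degree $k$ on one fibre, it is exact in degree $k$ near that point. So the support of $H^k(\operatorname{gr}C^+)$ contains no separated pair. For the induced good filtration, $\operatorname{gr}H^k(C^+)$ is a subquotient of $H^k(\operatorname{gr}C^+)$. Lemma 1 now gives $H^k(C^+)=0$. We obtain an exact sequence
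$$0\to H^0(C^+)\to (C^+)^0\to\cdots\to (C^+)^r\to0.$$
Since the $(C^+)^k$ are free, it splits, starting from the right. Thus $C^+$ is homotopy equivalent to a module in degree $0$.

*The complex $C^-$.* The dual $\operatorname{Hom}_D(C^-,D)$ is a complex of free left modules in degrees $-r,\dots,0$. Give the dual bases the opposite weights. The symbol complex is then dual to $\operatorname{gr}C^-$, so its fibre at a separated pair is exact in degrees $>-r$. By the preceding argument, $\operatorname{Hom}_D(C^-,D)$ is homotopy equivalent to a module in degree $-r$. Dualizing back gives the claim for $C^-$. ∎

## 4. Proof of Theorems A and B

Let $N$ be an $(L,\lambda)$-module on $\mathfrak l\times V_1$. The direct image of $\varpi^*N$ under the inclusion $\mathfrak p\times V\hookrightarrow R$ is the $(P,\lambda)$-module
$$F=\big(N\otimes\mathbb K[V_2]\big)[s,t].$$
The whole Lie algebra $\mathfrak g$ acts on $F$ by $\rho(\xi)=\xi_R+\lambda\operatorname{tr}\xi$. This extends the differential of the $P$-action. Let $\mathfrak g$ and $L$ act diagonally on
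$$W=\mathbb K[G]\otimes F,$$
using right translations on $\mathbb K[G]$. Since $R$ is affine, we identify D-modules on $R$ with their global sections.

**Lemma 3.** *There is a natural isomorphism between $H^k(\operatorname{Ind}N)$ and the cohomology in degree $k+r$ of the relative Chevalley–Eilenberg complex*
$$\operatorname{Hom}_L\big(\Lambda^\bullet(\mathfrak g/\mathfrak l),\,W\big). \tag{3}$$
*The action of $G$ corresponds to left translation on $\mathbb K[G]$.*

*Proof.* Factor $\iota$ as a closed embedding followed by a projection:
$$G\times^P(\mathfrak p\times V)\hookrightarrow G\times^PR\cong G/P\times R\to R.$$
The direct image of $\widetilde N$ under the embedding is a $(G,\lambda)$-module $\mathcal F$ whose restriction to $\{eP\}\times R$ is $F$. View $\mathcal F$ as a $G$-equivariant quasi-coherent sheaf on $G/P$ with a flat connection. Direct image along the projection is de Rham cohomology shifted by $\dim G/P=r$ [HTT, §1.5]:
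$$H^k(\operatorname{Ind}N)=H^{k+r}_{\mathrm{dR}}(G/P,\mathcal F).$$

The map $G/L\to G/P$ is a Zariski locally trivial bundle with fibre $\mathbb A^r$. By the Poincaré lemma, pulling back along it does not change de Rham cohomology. The variety $G/L$ is affine, so this cohomology is computed by global forms. These are the $L$-invariant horizontal forms on $G$ with coefficients in the pullback of $\mathcal F$.

The $G$-action trivializes that pullback as $\mathcal O_G\otimes F$, with the invariant sections as constants. Let $\tilde w$ be the invariant section with value $w\in F$ at $e$. Equivariance gives
$$0=\nabla_{\xi_G}\tilde w+(\xi_R+\lambda\operatorname{tr}\xi)\tilde w.$$
The vector field $\xi_G$ of the left action has value $-\xi$ at $e$, so $(\nabla_\xi\tilde w)(e)=\rho(\xi)w$. By $G$-invariance and the Leibniz rule, covariant differentiation along the left-invariant field $\xi$ is therefore the diagonal action of $\xi$ on $W$.

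Evaluation on left-invariant fields now identifies our complex of forms with (3). Cartan's formula for the exterior derivative becomes the Chevalley–Eilenberg differential. ∎

**Lemma 4.** *We have $H^k(\mathfrak u^+,W)=0$ for $k\ne0$, and $H^k(\mathfrak u^-,W)=0$ for $k\neq r$.*

*Proof.* Under right translation, $\mathbb K[G]$ is a direct sum of finite-dimensional representations $U$. So we may replace $W$ by $(N\otimes T)[s,t]$, where $T=\mathbb K[V_2]\otimes U$. Grade $T$ by the eigenvalues of $-h$, where $h\in\mathfrak l$ is the projection onto $V_2$. On $\mathbb K[V_2]$ this is the usual degree, so the grading of $T$ is bounded below.

An element $\xi\in\mathfrak u^\pm$ acts by $\xi_{\mathfrak g}+\nu(\xi)$, where $\nu(\xi)$ is the sum of $\xi_V$ and the action of $\xi$ on $U$. The operator $\xi_{\mathfrak g}$ changes $\deg_{s,t}$ by $\mp1$ and preserves $\deg_T$. The operator $\nu(\xi)$ changes $\deg_T$ by $\mp1$ and preserves $\deg_{s,t}$.

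Hence the Koszul complex of $\mathfrak u^\pm$ is a direct sum of subcomplexes on which $\deg_{s,t}+\deg_T\pm\deg_\theta$ is constant. On each of them $\deg_T$ takes finitely many values, and so defines a finite filtration by subcomplexes. Passing to the associated graded removes $\nu$. What remains is a direct summand of $\operatorname{Kos}^\pm(N\otimes T)$, with $D$ acting on the factor $N$. Proposition 2 gives the required vanishing. ∎

**Proof of Theorem A.** The bracket of any two elements of $\mathfrak u^-\oplus\mathfrak u^+$ lies in $\mathfrak l$. So the bracket terms in the differential of (3) vanish, and (3) is the total complex of the double complex
$$\operatorname{Hom}_L\big(\Lambda^p\mathfrak u^-\otimes\Lambda^q\mathfrak u^+,\,W\big),\qquad 0\le p,q\le r.$$
Its two differentials are the Koszul differentials of $\mathfrak u^-$ and $\mathfrak u^+$.

Since $L$ is reductive, the cohomology in the $q$-direction is
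$$\operatorname{Hom}_L\big(\Lambda^p\mathfrak u^-,H^q(\mathfrak u^+,W)\big).$$
By Lemma 4 it vanishes unless $q=0$. So the total cohomology lies in degrees $\le r$.

The cohomology in the $p$-direction is
$$\operatorname{Hom}_L\big(\Lambda^q\mathfrak u^+,H^p(\mathfrak u^-,W)\big).$$
It vanishes unless $p=r$. So the total cohomology lies in degrees $\ge r$.

By Lemma 3, $\operatorname{Ind}N$ is concentrated in degree $0$. A triangulated functor that preserves the hearts of bounded t-structures is t-exact. ∎

**Proof of Theorem B.** Every $\bar A_n$-module has the form $\pi M$ for a $(GL_n,\lambda)$-module $M$. By Theorem A, $\operatorname{Ind}(M\boxtimes M')$ is concentrated in degree $0$. Taking $G$-invariants is exact, so by (1) the same holds for $\mathfrak H_{M'}(\pi M)$. Thus $\mathfrak H_{M'}$ preserves hearts and is t-exact. ∎

## 5. Complements: existence of the functor and projectivity

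Fix $M'$ and put $\Phi(M)=(\operatorname{Ind}(M\boxtimes M'))^G$. By Theorem A, this is an exact functor between abelian categories. We first make the complex computing it explicit.

As a representation of $L$,
$$F=N\otimes \operatorname{Sym}(V_2^*\oplus\mathfrak u^-\oplus\mathfrak u^-)\otimes\Lambda^r\mathfrak u^-.$$
The two copies of $\mathfrak u^-\cong(\mathfrak u^+)^*$ are spanned by the $s_i$ and the $t_j$. The last factor is the character by which $L$ acts on the delta function at $0\in\mathfrak u^-$. Taking $G$-invariants in (3) replaces $W$ by $F$. So $\Phi(M)$ is the degree $r$ cohomology of a double complex with terms
$$(M\otimes M'\otimes Z^{p,q})^L,\qquad Z^{p,q}=\Lambda^{r-p}\mathfrak u^-\otimes\Lambda^q\mathfrak u^-\otimes \operatorname{Sym}(V_2^*\oplus\mathfrak u^-\oplus\mathfrak u^-). \tag{4}$$

**Proposition 5.** *Suppose that $\lambda$ is not a negative rational number. If $\pi M=0$, then $\Phi(M)=0$. Consequently $\Phi$ factors through the Serre quotient $\pi$ and defines an exact functor $\mathfrak H_{M'}$ satisfying (1).*

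*Proof.* Since $\mathfrak u^-=V_1\otimes V_2^*$, every irreducible $GL_n$-summand of $Z^{p,q}$ occurs in a tensor power of $V_1$. By (4), it suffices to show that
$$I_k:=(M\otimes V_1^{\otimes k})^{GL_n}=0\qquad\text{for all }k\ge0.$$
We are given $I_0=0$, and we may assume $n\ge1$. Let $k\geq1$ and suppose that $I_{k-1}=0$.

Let $x_{ij},v_i$ be the coordinates on $R_n$, with partial derivatives $\partial_{ij},\partial_i$. Let $e_{ij}^{(c)}$ be the matrix unit $e_{ij}$ acting on the $c$-th factor $V_1$. The operators
$$X_c=\sum_{i,j}x_{ij}e_{ij}^{(c)},\qquad Y_c=\sum_{i,j}\partial_{ji}e_{ij}^{(c)},\qquad \Theta=\lambda\sum_i\partial_{ii}+\sum_{c=1}^kY_c$$
commute with $GL_n$, so they act on $I_k$.

We claim that $[\Theta,X_c]=0$ on $I_k$. For $d\ne c$, the commutator $[Y_d,X_c]$ is the transposition $\sigma_{cd}$ of two tensor factors. The element $e_{ji}$ acts on $M$ by
$$\rho_M(e_{ji})=\sum_l(x_{lj}\partial_{li}-x_{il}\partial_{jl})-v_i\partial_j+\lambda\delta_{ij}.$$
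Multiplying out therefore gives
$$[Y_c,X_c]=n-\lambda+\sum_{i,j}e^{(c)}_{ij}\rho_M(e_{ji})+\sum_{i,j}v_i\partial_j\,e^{(c)}_{ij}.$$
On invariant vectors, $\rho_M(e_{ji})$ acts as $-\sum_d e_{ji}^{(d)}$. So the first sum acts on $I_k$ as $-n-\sum_{d\neq c}\sigma_{cd}$. The second sum factors through the equivariant contraction $M\otimes V_1\to M$, $w\otimes v\mapsto\partial_vw$, in the $c$-th factor. This contraction maps $I_k$ to $I_{k-1}=0$. Hence $[\sum_dY_d,X_c]=-\lambda$ on $I_k$. Since $[\sum_i\partial_{ii},X_c]=1$, the claim follows.

Let $\chi(\tau)=\det(\tau-x)$. Its coefficients and the $X_c$ generate a commutative algebra of operators on $I_k$. On polynomials in $\tau$ over this algebra, define
$$\Delta\phi=\lambda\phi'+\sum_{c=1}^k\frac{\phi(\tau)-\phi(X_c)}{\tau-X_c}.$$
Let $\operatorname{ad}\Theta$ act on coefficients. We have
$$\partial_{ji}\chi=-\operatorname{adj}(\tau-x)_{ij},\qquad \sum_i\partial_{ii}\chi=-\chi',\qquad \operatorname{adj}(\tau-x)=\frac{\chi(\tau)-\chi(x)}{\tau-x}.$$
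These identities give $(\operatorname{ad}\Theta)\chi=-\Delta\chi$. By the claim, $\operatorname{ad}\Theta$ commutes with $\Delta$ and with the substitution $\tau=X_1$. Moreover, $\Delta\tau^j=(j\lambda+k)\tau^{j-1}$ plus lower terms. Therefore
$$(\operatorname{ad}\Theta)^n\chi=(-\Delta)^n\chi=(-1)^n\prod_{j=1}^n(j\lambda+k).$$
Applying $(\operatorname{ad}\Theta)^n$ to the Cayley–Hamilton identity $\chi(X_1)=0$ shows that this scalar annihilates $I_k$. It is nonzero by the assumption on $\lambda$, so $I_k=0$. ∎

**Corollary 6.** *Suppose in addition that each irreducible representation of $GL_m$ has finite multiplicity in $M'$. Then $\mathfrak H_{M'}\cong B\otimes_{\bar A_n}-$ for a bimodule $B$ that is finitely generated and projective as a right $\bar A_n$-module.*

*Proof.* The functor $\mathfrak H_{M'}$ is exact on all modules, and it commutes with direct sums by (4). So it is the tensor product with the flat right module $B=\Phi(\bar Q)$, where $\bar Q=Q_n\otimes D(\mathfrak z)$.

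The scalars in $GL_m$ act on $M'$ with the single weight $m\lambda$. They act on $V_2^*$ and $\mathfrak u^-$ with weight $-1$. Hence only a finite-dimensional summand of $Z^{p,q}$ contributes to (4). For $M=\bar Q$, each term of (4) is thus a finite sum of modules
$$(\bar Q\otimes U_1)^{GL_n}\otimes(M'\otimes U_2)^{GL_m}$$
with $U_1,U_2$ finite-dimensional.

The second factor is finite-dimensional by hypothesis. By Hilbert's finiteness theorem for invariants and covariants, applied to the associated graded, $\bar A_n$ is noetherian and the first factor is a finitely generated right $\bar A_n$-module. So $B$ is finitely presented and flat, hence projective. ∎

The module $M'_\lambda$ has finite multiplicities by [CEE, Theorem 9.18]. Corollary 6 therefore also recovers [BL, Proposition 5.7], the sharper form of exactness used later in that paper.
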